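\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\br}{\bar r}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}[1]{\overline{#1}}

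\begin{document}

\title[Sharp bounds by the arithmetic genus]{Sharp bounds for the geometric genus and for normal filtrations by the arithmetic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a two-dimensional excellent normal local domain of arithmetic genus $p_a\ge 1$, containing its algebraically closed residue field. We prove that $h^1(Y,\cL)\le 2(p_a-1)$ for every ample invertible sheaf on every normal modification $Y$ of $\Spec A$. Hence $p_a$ alone bounds the failure of an integrally closed ideal to be elliptic. We also prove that the geometric genus of $A$ is at most $4(p_a-1)$ plus the geometric genera of at most $p_a$ Gorenstein elliptic singularities lying over $A$. Both inequalities hold in every characteristic and are attained for every value of $p_a$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper $(A,\m)$ is an excellent normal local domain of dimension two which contains an algebraically closed field $k\cong A/\m$. The characteristic is arbitrary, and $A$ need not be Gorenstein. Let $X\to\Spec A$ be a resolution. The \emph{geometric genus} and the \emph{arithmetic genus} of $A$ are
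\[
p_g(A)=h^1(X,\cO_X),\qquad p_a(A)=\max_{D>0}\,\bigl(1-\chi(\cO_D)\bigr),
\]
where $D$ runs over the cycles on the exceptional set. The resolution graph determines $p_a(A)$, but in general not $p_g(A)$. We have $p_a(A)\le p_g(A)$, and by Artin's criterion \cite{Ar} the two numbers vanish together. There is no such relation at the next level. The \emph{elliptic singularities} of Wagreich \cite{Wa}, those with $p_a=1$, have arbitrarily large geometric genus; for instance, $x^2+y^3+z^{6N}$ has $p_g=N$. They are nevertheless well understood, above all in the Gorenstein case, through the elliptic sequence (\cite{La2}, \cite{Yau}, \cite{To1}, \cite{Ne}).

\par\vspace{2mm}
The same two levels appear in ideal theory. Let $I$ be an $\m$-primary integrally closed ideal with minimal reduction $Q$. Its normal reduction numbers are
\begin{align*}
\nr(I)&=\min\{r\ge 1 \mid \ol{I^{r+1}}=Q\ol{I^r}\},\\
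\br(I)&=\min\{r\ge 1 \mid \ol{I^{n+1}}=Q\ol{I^n}\text{ for all } n\ge r\}.
\end{align*}
The ideal is called a \emph{$p_g$-ideal} if $\br(I)=1$, and an \emph{elliptic ideal} if $\br(I)=2$ (\cite{OWY1}, \cite{ORWY}). These are exactly the cases of equality in Itoh's inequality \cite{It2} for the normal Hilbert coefficients,
\[
\bar e_2(I)\ \ge\ \bar e_1(I)-e_0(I)+\ell_A(A/I).
\]
In both cases the normal tangent cone $\ol G(I)=\bigoplus_{n\ge0}\ol{I^n}/\ol{I^{n+1}}$ is Cohen--Macaulay. Lipman \cite{Li1} showed that $\br(I)=1$ if $p_a(A)=0$, and Okuma \cite{Ok} showed that $\br(I)\le2$ if $p_a(A)=1$. Building on this, Okuma, Watanabe and Yoshida \cite{OWY3} determined when $\ol G(I)$ is Gorenstein for an elliptic ideal, and classified these ideals in Gorenstein elliptic singularities of characteristic zero.

\par\vspace{2mm}
Much less is known when $p_a(A)\ge2$. For complex singularities with rational homology sphere link, Nagy, N\'emethi and Okuma \cite{NNO} proved $\br(I)\le p_a(A)+1$ (see also \cite{OWY4}), and Nagy and N\'emethi \cite{NN2} proved $p_g=p_a$ for the generic analytic structure. Tomari \cite{To2} compared the two genera by means of the $\m$-adic filtration of $H^1(\cO_X)$. Konno \cite{Ko} computed $p_g$ for certain singularities of fundamental genus two. Upper bounds for $p_g$ in terms of the whole graph are given by computation sequences (see \cite{NS}). This leaves two basic problems.

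\par\vspace{2mm}\noindent
{\bf Question.}
\begin{enumerate}
\item For a given value of $p_a(A)$, how far can Itoh's inequality be from an equality?
\item Are elliptic singularities the only reason why $p_g(A)$ cannot be bounded in terms of $p_a(A)$?
\end{enumerate}

\par\vspace{2mm}
We answer both. By a \emph{modification} we mean a normal scheme $Y$ with a proper birational morphism $Y\to\Spec A$.

\par\vspace{2mm}\noindent
{\bf Theorem A (see Theorem \ref{t:ample} and Corollary \ref{c:ideal}).}
{\it Assume that $A$ is not rational. For every ample invertible sheaf $\cL$ on a modification $Y$,
\[
h^1(Y,\cL)\le 2(p_a(A)-1).
\]
In particular, every $\m$-primary integrally closed ideal $I$ satisfies
\[
0\le \bar e_2(I)-\bigl(\bar e_1(I)-e_0(I)+\ell_A(A/I)\bigr)\le 2(p_a(A)-1).
\]}

\par\noindent
{\bf Theorem B (see Theorem \ref{t:pg}).}
{\it Assume that $A$ is complete and not rational. Then there is a modification $Y$ whose singular points $y_1,\dots,y_s$ are Gorenstein elliptic singularities, such that $0\le s\le p_a(A)$ and
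\[
p_g(A)\le 4(p_a(A)-1)+\sum_{i=1}^s p_g(\cO_{Y,y_i}).
\]}

\par
Completion changes neither genus, so Theorem B applies to every $A$. It says that, apart from at most $4(p_a-1)$, the geometric genus comes from the class of singularities studied in \cite[\S3]{OWY3}. The bound for $h^1(Y,\cL)$ and the bound for $p_g(A)$ are both attained by $x^2+y^5+z^{10N}$, which has $p_a=N+1$ and $p_g=4N$. The constant $2$ is also optimal for ideals. For $p_a(A)=1$, Theorem A is Okuma's theorem.

\par\vspace{2mm}
In Section 2 we prove Theorem A. We cut $H^1$ into pieces supported on minimal curves, and distribute these curves between two cycles so that each piece is paid for by a drop in the Euler characteristic of one of them. The Clifford-type estimate on a piece combines the classical use of Hopf's lemma (\cite{ACGH}, \cite{EKS}) with the automatic adjunction of \cite{CFHR}. In Section 3 we prove Theorem B, and a version of it for all invertible sheaves, by splitting $H^1$ at cycles which minimize the Euler characteristic. The numerical conditions and the Abel map used there come from the work of Nagy and N\'emethi \cite{NN1}.

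\section{Preliminaries}

Let $Y$ be a modification. An \emph{exceptional curve} is an integral curve in the closed fiber, and a \emph{cycle} is an integral combination of exceptional curves. An invertible sheaf is ample if and only if it has positive degree on every exceptional curve. We write $h^i$ for the length of $H^i$. Coherent sheaves on $Y$ have $H^2=0$.

A cycle $D>0$ is identified with the subscheme defined by the divisorial ideal $\cO_Y(-D)$. It is a projective Cohen--Macaulay curve over $k$. We put $\chi(D)=\chi(\cO_D)$ and $\chi(0)=0$. On a resolution $X$ we have $\chi(D)=-(D^2+K_XD)/2$, and the intersection form is negative definite. We set
\[
\rho=-\min\{\chi(D)\mid D\ge0\text{ is a cycle on }X\}.
\]
This does not depend on $X$, because $\chi(\sigma^*D+nC)=\chi(D)+n(n+1)/2$ for the blow-up $\sigma$ of a point with exceptional curve $C$. If $A$ is not rational, then
\[
\rho=p_a(A)-1,
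\]
and otherwise $\rho=0$.

\begin{lem}\label{l:chi}
Every cycle $D\ge0$ on a modification $Y$ satisfies $\chi(D)\ge-\rho$. Only finitely many of them satisfy $\chi(D)\le0$.
\end{lem}

\begin{proof}
Both claims are clear on a resolution. Fix a resolution $\pi\colon X\to Y$, and let $\widetilde D$ be the divisorial part of the ideal $\cO_Y(-D)\cO_X$. Then $\pi_*\widetilde D=D$ and $\pi_*\cO_X(-\widetilde D)=\cO_Y(-D)$. It suffices to show that $\chi(\widetilde D)\le\chi(D)$. The exact sequence
\[
0\to\cO_D\to\pi_*\cO_{\widetilde D}\to R^1\pi_*\cO_X(-\widetilde D)\to R^1\pi_*\cO_X\to R^1\pi_*\cO_{\widetilde D}\to0
\]
gives
\[
\chi(\widetilde D)=\chi(D)+\ell\bigl(R^1\pi_*\cO_X(-\widetilde D)\bigr)-\ell\bigl(R^1\pi_*\cO_X\bigr).
\]
Let $y\in Y$ be a closed point. A general element of $\cO_Y(-D)_y$ generates $\cO_X(-\widetilde D)$ at the generic point of each curve in $\pi^{-1}(y)$. Over $\Spec\cO_{Y,y}$ it therefore defines a map $\cO_X\to\cO_X(-\widetilde D)$ whose cokernel has support finite over $\Spec\cO_{Y,y}$. So $(R^1\pi_*\cO_X)_y$ surjects onto $(R^1\pi_*\cO_X(-\widetilde D))_y$.
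\end{proof}

Cycles on $Y$ need not be Cartier, so we also need some sheaves which are not invertible.

\begin{defn}
Let $F>0$ be a cycle on $Y$. A coherent $\cO_F$-module is \emph{pure} if it has no nonzero subsheaf of finite length. It is a \emph{rank one sheaf} if it is pure and invertible at each generic point of $F$. A rank one sheaf $\cF$ is \emph{minimally special} if $H^1(\cF)\ne0$, and $H^1(\cF')=0$ for every pure quotient $\cF'$ of $\cF$ by a nonzero subsheaf.
\end{defn}

For an invertible sheaf $\cN$ on $F=\sum n_CC$, put $\deg\cN=\sum n_C\deg(\cN|_C)$. If $\cA$ is a rank one sheaf, then so is $\cA^\vee=\mathcal{H}om(\cA,\omega_F)$. Riemann--Roch and duality give
\[
\chi(\cA\otimes\cN)=\chi(\cA)+\deg\cN,\qquad \chi(\cA^\vee)=-\chi(\cA).
\]

Let $\cG$ be a reflexive sheaf of rank one on $Y$, and let $\cG(-F)$ be the reflexive hull of $\cG\otimes\cO_Y(-F)$. Then $\cG_F:=\cG/\cG(-F)$ is a rank one sheaf on $F$, and
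\begin{gather}
h^1(\cG)\le h^1(\cG(-F))+h^1(\cG_F),\label{e:h1}\\
\chi(D+F)=\chi(D)+\chi(\cO_Y(-D)_F)\qquad(D\ge0).\label{e:chi}
\end{gather}
The pure quotients of $\cG_F$ are the sheaves $\cG_{F'}$ with $0\le F'\le F$. By the theorem on formal functions, $h^1(\cG)=h^1(\cG_F)$ for a suitable $F$. Hence, if $H^1(\cG)\ne0$, there is a minimal cycle $F>0$ with $H^1(\cG_F)\ne0$, and for this cycle $\cG_F$ is minimally special.

\begin{defn}
Let $C$ be an exceptional curve with normalization $\nu\colon\widetilde C\to C$. For a rank one sheaf $\cA$ on $C$, let $d(\cA)$ be the degree of the invertible sheaf $\nu^*\cA/(\text{torsion})$. A cycle $D\ge0$ on $Y$ is \emph{anti-nef} if $d(\cO_Y(-D)_C)\ge0$ for every exceptional curve $C$.
\end{defn}

On a resolution $d(\cO_X(-D)_C)=-DC$, so this agrees with the usual notion.

\begin{lem}\label{l:sub}
If $D$ is anti-nef, then for every cycle $F>0$ the sheaf $\cO_Y(-D)_F$ contains an invertible $\cO_F$-module of degree $\ge0$.
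\end{lem}

\begin{proof}
For a component $C$ of $F$, put $\cM_C=\nu^*(\cO_Y(-D)_C)/(\text{torsion})$. Let $y\in F$ be a singular point of $Y$. Since $k$ is infinite, we can choose $f_y\in\cO_Y(-D)_y$ which generates every $\cM_C$ at every point over $y$. Then $f_y$ generates $\cO_Y(-D)$ at the generic points of the components of $F$ through $y$. As $F$ has no embedded points, $\cO_{F,y}f_y$ is a free submodule of finite colength in the stalk of $\cO_Y(-D)_F$.

Let $\cN\subset\cO_Y(-D)_F$ be the subsheaf which has these stalks at the singular points of $Y$ and equals $\cO_Y(-D)_F$ elsewhere. It is invertible. The map $\nu^*(\cN|_C)\to\cM_C$ is a surjection of invertible sheaves. Thus $\deg(\cN|_C)=\deg\cM_C\ge0$ for every $C$.
\end{proof}

Finally we recall the link with ideals. Let $I$ be an $\m$-primary integrally closed ideal with minimal reduction $Q$. Choose a resolution with $I\cO_X=\cO_X(-Z)$, and put $q(nI)=h^1(\cO_X(-nZ))$ for $n\ge0$. This sequence is non-increasing, and its limit is denoted by $q(\infty I)$.

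\begin{prop}[see {\cite[\S2]{ORWY}}]\label{p:q}
The following formulas hold.
\begin{enumerate}
\item $\ell_A(A/I)+q(I)=\chi(Z)+p_g(A)$.
\item $\bar e_1(I)-e_0(I)+\ell_A(A/I)=p_g(A)-q(I)$ and $\bar e_2(I)=p_g(A)-q(\infty I)$.
\item $\ell_A(\ol{I^{n+1}}/Q\ol{I^n})=q((n-1)I)-2q(nI)+q((n+1)I)$ for $n\ge1$.
\end{enumerate}
\end{prop}

\section{Cohomology of ample sheaves and normal tangent cones}

This section is devoted to the following theorem and its consequences for ideals.

\begin{thm}\label{t:ample}
Let $\cL$ be an ample invertible sheaf on a modification $Y$. Then $h^1(Y,\cL)\le2\rho$.
\end{thm}

The proof rests on two lemmas. In both, $\cA$, $\cB$, $\cF$ are rank one sheaves on a cycle $F$, and we are given a map $\cA\otimes\cB\to\cF$ which is bijective at the generic points of $F$.

\begin{lem}\label{l:neg}
Assume that $F$ is an exceptional curve, that $d(\cA)<0$, and that $\cB$ contains an invertible sheaf of degree $\ge0$. Then
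\[
0\le h^1(\cF)\le-\chi(\cA).
\]
\end{lem}

\begin{proof}
Twisting down by smooth points, we find an invertible sheaf $\cP\subset\cB$ of degree $0$. The map $\cA\otimes\cP\to\cF$ has cokernel of finite length, so $h^1(\cF)\le h^1(\cA\otimes\cP)$. A nonzero section of $\cA\otimes\cP$ would give a nonzero section of an invertible sheaf of negative degree on the normalization. Hence $h^1(\cA\otimes\cP)=-\chi(\cA\otimes\cP)=-\chi(\cA)$.
\end{proof}

\begin{lem}\label{l:cliff}
Assume that $\cF$ is minimally special and that $\cA$ contains an invertible sheaf $\cN$ of degree $\ge0$. Put $h=h^1(\cF)$. Then
\[
h\le-\chi(\cB)\qquad\text{or}\qquad 2h-2\le-\chi(\cA)-\chi(\cB).
\]
\end{lem}

\begin{proof}
We use Hopf's lemma: if $U$ and $V$ are nonzero finite-dimensional $k$-vector spaces and $U\times V\to W$ is a bilinear map without zero divisors, then $\dim W\ge\dim U+\dim V-1$. (The kernel of $U\otimes V\to W$ misses the Segre variety.)

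By duality, $V=\Hom(\cF,\omega_F)$ has dimension $h$. Let $0\ne v\in V$. Its image $\cF'$ is pure, and $H^1(\cF')\ne0$ because $\Hom(\cF',\omega_F)\ne0$. So $v$ is injective. Comparing lengths, we see that it is bijective at the generic points of $F$.

Put $\cA'=\cA\otimes\cN^{-1}$ and $\cC=\cB^\vee\otimes\cN^{-1}$. Composition with $\cA\otimes\cB\to\cF$ gives a linear map $V\to\Hom(\cA',\cC)$. Each nonzero $v$ is sent to a map which is bijective at the generic points, that is, to an injection with cokernel of finite length. Such a map is injective on $H^0$ and surjective on $H^1$. Since $\cO_F\subset\cA'$, Hopf's lemma yields
\[
h^0(\cC)\ge h^0(\cA')+h-1\ge h.
\]
If $H^1(\cC)=0$, we get $h\le\chi(\cC)=-\chi(\cB)-\deg\cN\le-\chi(\cB)$. Otherwise we apply Hopf's lemma to $H^1(\cC)^*\times V\to H^1(\cA')^*$ and obtain
\[
h^1(\cA')\ge h^1(\cC)+h-1.
\]
Adding the two inequalities gives $2h-2\le\chi(\cC)-\chi(\cA')=-\chi(\cB)-\chi(\cA)$.
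\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ample}]
Consider the pairs $(D_1,D_2)$ of effective cycles on $Y$ with the following properties:
\begin{enumerate}
\item[(a)] at least one of $D_1$, $D_2$ is anti-nef;
\item[(b)] $\chi(D_1)\le0$ and $\chi(D_2)\le0$;
\item[(c)] $h^1(\cL)\le h^1(\cL(-D_1-D_2))-\chi(D_1)-\chi(D_2)$.
\end{enumerate}
The pair $(0,0)$ is one of them, and there are only finitely many by Lemma \ref{l:chi}. Choose one for which $D_1+D_2$ is maximal, and put $\cG=\cL(-D_1-D_2)$. If $H^1(\cG)=0$, the theorem follows from (c) and Lemma \ref{l:chi}.

Suppose that $H^1(\cG)\ne0$. For a cycle $F>0$, put
\[
\cA=\cO_Y(-D_1)_F,\qquad \cB=\cL\otimes\cO_Y(-D_2)_F,\qquad \cF=\cG_F,
\]
and $\chi_i=\chi(\cO_Y(-D_i)_F)$ for $i=1,2$. Multiplication gives a map $\cA\otimes\cB\to\cF$ as in the lemmas. We will find $F>0$ and $i\in\{1,2\}$ such that
\begin{equation}\label{e:pay}
h^1(\cF)\le-\chi_i\quad\text{and}\quad D_{3-i}\text{ is anti-nef}.
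\end{equation}
Then, by \eqref{e:h1} and \eqref{e:chi}, replacing $D_i$ by $D_i+F$ preserves (a), (b) and (c). This contradicts the maximality.

\par\vspace{1mm}\noindent
\underline{\bf The case where only one of the cycles is anti-nef:}
\par\vspace{1mm}
By symmetry, we may assume that it is $D_2$. Let $F$ be an exceptional curve with $d(\cA)<0$. By Lemma \ref{l:sub}, the sheaf $\cB$ contains an invertible sheaf of degree $\ge0$. So Lemma \ref{l:neg} gives \eqref{e:pay} with $i=1$.

\par\vspace{1mm}\noindent
\underline{\bf The case where both cycles are anti-nef:}
\par\vspace{1mm}
Choose $F$ so that $\cF$ is minimally special, and put $h=h^1(\cF)$. By Lemma \ref{l:sub} we may apply Lemma \ref{l:cliff}. Since $\cL$ is ample, $\chi(\cB)\ge\chi_2+1$. Hence
\[
h\le-\chi_2-1\qquad\text{or}\qquad 2h-1\le-\chi_1-\chi_2.
\]
In either case one of the integers $-\chi_1$, $-\chi_2$ is at least $h$, which is \eqref{e:pay}.
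\end{proof}

We now apply the theorem to normalized blow-ups.

\begin{cor}\label{c:ideal}
Assume that $A$ is not rational. Let $I$ be an $\m$-primary integrally closed ideal with minimal reduction $Q$.
\begin{enumerate}
\item We have
\begin{align*}
\bar e_2(I)-\bar e_1(I)+e_0(I)-\ell_A(A/I)&=\sum_{n\ge2}(n-1)\,\ell_A(\ol{I^{n+1}}/Q\ol{I^n})\\
&\le2(p_a(A)-1).
\end{align*}
\item The module $\bigoplus_{n\ge1}(Q\cap\ol{I^{n+1}})/Q\ol{I^n}$, which vanishes if and only if $\ol G(I)$ is Cohen--Macaulay, has length at most $2(p_a(A)-1)$.
\item $\binom{\nr(I)-1}{2}\le2(p_a(A)-1)$. In particular, if $\ol G(I)$ is Cohen--Macaulay, then $\br(I)\le2+2\sqrt{p_a(A)-1}$.
\item $\bar e_2(I)\le\ell_A(A/I)+3(p_a(A)-1)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Proposition \ref{p:q} (2) and (3), both sides of the equality are $q(I)-q(\infty I)$. Let $Y$ be the normalized blow-up of $I$, let $\cL=I\cO_Y$, and let $\pi\colon X\to Y$ be a resolution. The Leray spectral sequence gives
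\[
q(nI)=h^1(Y,\cL^n)+\ell(R^1\pi_*\cO_X).
\]
Since $\cL$ is ample, it follows that $q(I)-q(\infty I)=h^1(Y,\cL)$. Now apply Theorem \ref{t:ample}.

(2) The criterion for the Cohen--Macaulay property is that of Valabrega and Valla \cite{VV}. The summand with $n=1$ vanishes by the theorem of Huneke \cite{Hun} and Itoh \cite{It1}. The other summands are bounded by (1).

(3) We have $\ol{I^{n+1}}\ne Q\ol{I^n}$ for $1\le n<\nr(I)$, so the first claim follows from (1). If $\ol G(I)$ is Cohen--Macaulay, then $\br(I)=\nr(I)$ by \cite[\S1]{OWY3}.

(4) Proposition \ref{p:q} gives $\bar e_2(I)=\ell_A(A/I)-\chi(Z)+q(I)-q(\infty I)$, and $-\chi(Z)\le\rho$.
\end{proof}

Statement (3) should be compared with the bound $\binom{\nr(I)}{2}\le p_g(A)$ of \cite[Theorem 2.9]{OWY2}. The next two examples show that Theorem \ref{t:ample}, and statements (1) and (3) of the corollary, are optimal.

\begin{exam}\label{e:main}
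Let $C$ be a hyperelliptic curve of genus $g\ge2$ with a Weierstrass point $P$, and let $N\ge1$. Put
\[
\mathcal R=\bigoplus_{n\ge0}\cO_C(\lfloor n/N\rfloor P)\,T^n,
\]
and let $A$ be the completion of the normal graded ring $H^0(C,\mathcal R)$ at its vertex (see \cite{De}). In characteristic zero, a suitable choice of $C$ gives
\[
A=k[[x,y,z]]/(x^2+y^{2g+1}+z^{(4g+2)N}).
\]
Let $Y$ be the modification induced by $\Spec_C\mathcal R$. It is regular except for one point of type $A_{N-1}$. Its minimal resolution has a curve $E_0\cong C$ with $E_0^2=-1$, followed by a chain $E_1,\dots,E_{N-1}$ of $(-2)$-curves.

The cycles $F_j=E_0+\dots+E_j$ for $0\le j<N$ form a basis of the group of cycles. They satisfy $F_iF_j=-\delta_{ij}$ and $K_XF_j=2g-1$. Hence $\chi(\sum n_jF_j)=\sum n_j(n_j-2g+1)/2$, and
\[
p_a(A)-1=Ng(g-1)/2.
\]
For $d\ge0$ we have $h^1(\cO_C(dP))=\max\{g-\lceil d/2\rceil,0\}$. Let $\cL$ be the pull-back of $\cO_C(P)$ to $Y$, which is ample. Then
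\begin{align*}
p_g(A)&=h^1(\cO_Y)=N\sum_{d\ge0}h^1(\cO_C(dP))=Ng^2,\\
h^1(Y,\cL)&=N\sum_{d\ge1}h^1(\cO_C(dP))=Ng(g-1)=2(p_a(A)-1).
\end{align*}
Taking $g=2$, we get equality in Theorem \ref{t:ample} for every $p_a\ge2$.
\end{exam}

\begin{exam}
Let $A$ be the cone over a hyperelliptic curve of genus $g\ge2$ with respect to the $g^1_2$. An example in characteristic zero is $x^2+y^{2g+2}+z^{2g+2}=0$. The minimal resolution has a single exceptional curve $E$, with $E^2=-2$ and $\m\cO_X=\cO_X(-E)$. From $\chi(nE)=n(n-g)$ we get $p_a(A)-1=\lfloor g^2/4\rfloor$. Moreover $q(n\m)=\sum_{j\ge n}\max\{g-j,0\}$, so
\[
q(\m)-q(\infty\m)=\binom g2,\qquad \nr(\m)=g+1.
\]
Letting $g\to\infty$, we see that the constant $2$ in Corollary \ref{c:ideal} (1) cannot be lowered. For every $g$, the number $\nr(\m)$ is the largest one allowed by Corollary \ref{c:ideal} (3).
\end{exam}

\section{The geometric genus and Gorenstein elliptic singularities}

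The structure sheaf is not ample, and Theorem \ref{t:ample} fails for it. In this section we show that it satisfies a linear bound once the elliptic singularities are taken into account. Throughout, $X$ is a resolution with exceptional set $E$.

\begin{thm}\label{t:pg}
Assume that $A$ is complete and not rational. Then $X\to\Spec A$ factors through a modification $Y$ with the following properties.
\begin{enumerate}
\item The singular points $y_1,\dots,y_s$ of $Y$ are Gorenstein elliptic singularities, and $0\le s\le p_a(A)$.
\item $\displaystyle p_g(A)-\sum_{i=1}^sp_g(\cO_{Y,y_i})=h^1(\cO_Y)\le4(p_a(A)-1)$.
\end{enumerate}
\end{thm}

We deduce this from a statement about arbitrary invertible sheaves, in which $A$ need not be complete. For a union $B$ of exceptional curves, put
\[
p_g(B)=\max\{h^1(\cO_D)\mid D\ge0,\ \Supp D\subset B\}.
\]
We say that $B$ is \emph{at most elliptic} if $\chi(D)\ge0$ for every cycle $D\ge0$ supported on $B$. For an invertible sheaf $\cM$ on $X$, put
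\[
m(\cM)=-\min_{D\ge0}\chi(\cM|_D).
\]
This number depends only on the graph and on the degrees of $\cM$, and $m(\cO_X)=\rho$. In the setting of \cite{NN1} it is the value of $h^1$ on a generic sheaf with the same degrees.

\begin{thm}\label{t:all}
For every invertible sheaf $\cM$ on $X$ there is an at most elliptic set $B\subset E$, depending only on the graph and on the degrees of $\cM$, such that
\[
m(\cM)\le h^1(\cM)\le m(\cM)+3\rho+p_g(B).
\]
\end{thm}

We need two propositions. The hypothesis of the first is the condition by which Nagy and N\'emethi \cite{NN1} characterize dominant Abel maps.

\begin{prop}\label{p:pos}
Let $W>0$ be a cycle on $X$, and let $\cM$ be an invertible sheaf on $W$ such that $\chi(\cM|_F)>0$ for all $0<F\le W$. Then $h^1(\cM)\le\rho$.
\end{prop}

\begin{proof}
Choose a maximal cycle $D$ with $0\le D\le W$ and
\[
h^1(\cM)\le h^1(\cM(-D)|_{W-D})-\chi(D);
\]
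the cycle $0$ satisfies this inequality. It suffices to prove that $H^1(\cM(-D)|_{W-D})=0$. Suppose not. We will find a cycle $0<F\le W-D$ with
\begin{equation}\label{e:pay2}
h^1(\cM(-D)|_F)\le-\chi(\cO_F(-D)).
\end{equation}
Then $D+F$ contradicts the maximality of $D$. Put $\cA=\cO_F(-D)$, $\cB=\cM|_F$ and $\cF=\cM(-D)|_F$.

If some curve $C\le W-D$ has $DC>0$, take $F=C$. Since $\chi(\cM|_C)>0$, the degree of $\cB$ is nonnegative, and \eqref{e:pay2} follows from Lemma \ref{l:neg}.

Otherwise, take a minimal cycle $F\le W-D$ with $h=h^1(\cF)>0$. Then $\cF$ is minimally special, and $\cA$ is invertible of degree $\ge0$. Since $\chi(\cB)\ge1$, the first alternative of Lemma \ref{l:cliff} is impossible. The second gives $-\chi(\cA)\ge2h-1\ge h$.
\end{proof}

The elliptic singularities enter in the boundary case.

\begin{prop}\label{p:flat}
Let $\cL$ be a nef invertible sheaf on $X$, and let $B$ be the union of the exceptional curves $C$ with $\cL C=0$. Let $W>0$ be a cycle such that $\chi(\cL|_W)=0$ and $\chi(\cL|_F)\ge0$ for all $0\le F\le W$. Then
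\[
h^1(\cL|_W)\le\rho+p_g(B).
\]
\end{prop}

\begin{proof}
For a cycle $T$, let $T_B$ be the part of $T$ supported on $B$. We first choose a sufficiently general divisor $H$ on $W$ with the same degrees as $\cL$.

Let $C$ be a component of $W$ of multiplicity $n$ with $\cL C>0$. Choose a small affine open set $C^\circ\subset C$ in the smooth locus of $E$. By infinitesimal lifting, the corresponding open subscheme of $W$ is isomorphic to $C^\circ\times\Spec k[x]/(x^n)$, where $x$ is an equation of $C$. The graph of a morphism $\Spec k[x]/(x^n)\to C^\circ$ is a Cartier divisor of length $n$ on $W$. These morphisms form a smooth irreducible variety, the jet scheme of $C^\circ$.

Let $S$ be the variety which parametrizes the choice of $\cL C$ disjoint graphs for each such $C$. It is smooth and irreducible. A point of $S$ gives a divisor $H$ on $W$ of length $\cL W$ such that $\cL|_W(-H)$ has degree zero on every component. The tangent space of $S$ at this point is $H^0(\cO_H(H))$.

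\par\vspace{1mm}\noindent
{\bf Claim.} {\it If $0<T\le W$ and $h^1(\cO_T)>h^1(\cO_{T_B})$, then the Abel map $S\to\Pic(T)$, $H\mapsto\cO_T(H)$, is not constant.}
\par\vspace{1mm}

The differential of this map is the surjection $H^0(\cO_H(H))\to H^0(\cO_{H\cap T}(H))$ followed by the connecting map to $H^1(\cO_T)$ (see \cite{Kl} for the Picard scheme and the Abel map). The cokernel of the connecting map is $H^1(\cO_T(H))$, which is dual to $H^0(\omega_T(-H))$. So it is enough to find $H$ and a section of $\omega_T$ which does not vanish on $H\cap T$.

By hypothesis and duality, some $\eta\in H^0(\omega_T)$ does not lie in $H^0(\omega_{T_B})$. Thus $\eta$ is nonzero at the generic point of a component $C$ of $T$ with $\cL C>0$. Over $C^\circ$ we can write $\eta=x^j\eta'$, where $j$ is smaller than the multiplicity of $C$ in $T$ and $\eta'|_{C^\circ}\ne0$. If $H$ passes through a point of $C^\circ$ where $\eta'$ does not vanish, then $\eta$ does not vanish on $H\cap T$. This proves the claim.

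\par\vspace{1mm}
There are finitely many cycles $T\le W$, and $S$ is irreducible. Hence we can choose $H$ so that, for every $0<T\le W$,
\begin{equation}\label{e:gen}
\cO_T(H)\cong\cL(-(W-T))|_T\quad\Longrightarrow\quad h^1(\cO_T)=h^1(\cO_{T_B}).
\end{equation}
Put $\cN=\cL|_W(-H)$. From $\chi(\cL|_W)=0$ we get $\cL W=-\chi(W)\le\rho$, and therefore
\[
h^1(\cL|_W)=h^0(\cL|_W)\le\cL W+h^0(\cN)\le\rho+h^0(\cN).
\]
It remains to show that $h^0(\cN)\le p_g(B)$. We may assume that $H^0(\cN)\ne0$.

Let $U$ be a maximal cycle with $0\le U\le W$ on which all sections of $\cN$ vanish, and put $T=W-U>0$. Then $H^0(\cN)=H^0(\cN(-U)|_T)$. By the maximality of $U$, a general section $\sigma$ of $\cN(-U)|_T$ has nonzero restriction to every curve $C\le T$. As $\cN$ has degree zero on $C$, this gives $-UC\ge0$. Now
\[
0=\chi(\cL|_W)=\chi(\cL|_U)+\chi(\cL|_T)+(-UT),
\]
and the three terms on the right are nonnegative. So all of them vanish.

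It follows that $UC=0$ for every curve $C\le T$. Hence $\sigma$ vanishes nowhere, and $\cN(-U)|_T\cong\cO_T$. In particular, \eqref{e:gen} applies to $T$. It also follows that $\chi(T)=-\cL T\le0$. We conclude that
\[
h^0(\cN)=h^0(\cO_T)\le h^1(\cO_T)=h^1(\cO_{T_B})\le p_g(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
The lower bound holds because $h^1(\cM)\ge h^1(\cM|_D)\ge-\chi(\cM|_D)$ for every $D\ge0$. For the upper bound, write $\phi(D)=\chi(\cM|_D)$, so that
\begin{equation}\label{e:phi}
\phi(D+F)-\phi(D)=\chi(\cM(-D)|_F)\qquad(D,F\ge0).
\end{equation}
Let $\Sigma$ be the set of cycles $D\ge0$ at which $\phi$ takes its minimum $-m(\cM)$. It is finite and nonempty. We choose three cycles $D_1\le D_2\le D_3$ in $\Sigma$, using only numerical data.

\par\vspace{1mm}\noindent
{\bf Step 1.} Let $D_1$ be a minimal element of $\Sigma$, and put $\cM'=\omega_{D_1}\otimes\cM^{-1}$. For $0<F\le D_1$ we have $\cM'|_F=\omega_F\otimes\cM^{-1}(D_1-F)$. By duality and \eqref{e:phi},
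\[
\chi(\cM'|_F)=\phi(D_1-F)-\phi(D_1)>0.
\]
Proposition \ref{p:pos} gives $h^0(\cM|_{D_1})=h^1(\cM')\le\rho$. Thus
\[
h^1(\cM|_{D_1})\le m(\cM)+\rho.
\]
This is also true if $D_1=0$.

\par\vspace{1mm}\noindent
{\bf Step 2.} Suppose that $D\in\Sigma$ and that $\cM(-D)$ has negative degree on a curve $C$. Then $H^0(\cM(-D)|_C)=0$, while $\chi(\cM(-D)|_C)\ge0$ by \eqref{e:phi}. So $\cM(-D)|_C$ has no cohomology. Hence $D+C\in\Sigma$ and $h^1(\cM|_{D+C})=h^1(\cM|_D)$. Starting from $D_1$ and repeating this, we reach $D_2\in\Sigma$ such that $\cL=\cM(-D_2)$ is nef and
\[
h^1(\cM|_{D_2})\le m(\cM)+\rho.
\]
Let $B$ be the union of the curves $C$ with $\cL C=0$. By \eqref{e:phi}, we have $\chi(\cL|_F)\ge0$ for all $F\ge0$. If $F$ is supported on $B$, this says that $\chi(F)\ge0$. Thus $B$ is at most elliptic.

\par\vspace{1mm}\noindent
{\bf Step 3.} Let $D_3\ge D_2$ be a maximal element of $\Sigma$, and put $W=D_3-D_2$. Then $\chi(\cL|_W)=0$, so Proposition \ref{p:flat} gives
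\[
h^1(\cL|_W)\le\rho+p_g(B).
\]
By maximality, $\chi(\cM(-D_3)|_F)>0$ for all $F>0$. Proposition \ref{p:pos} and the theorem on formal functions give
\[
h^1(\cM(-D_3))\le\rho.
\]

\par\vspace{1mm}
The filtration $\cM\supset\cM(-D_2)\supset\cM(-D_3)$ now shows that
\[
h^1(\cM)\le h^1(\cM|_{D_2})+h^1(\cL|_W)+h^1(\cM(-D_3))\le m(\cM)+3\rho+p_g(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pg}]
Theorem \ref{t:all} for $\cM=\cO_X$ gives an at most elliptic set $B$ with
\[
p_g(A)\le4\rho+p_g(B).
\]
Let $V\ge0$ be a minimal cycle supported on $B$ with $h^1(\cO_V)=p_g(B)$. If $V=0$, take $Y=X$. Otherwise let $V_1,\dots,V_s$ be the connected components of $V$.

Since $A$ is complete, $\Supp V$ can be contracted. We recall the standard argument. Choose an effective divisor $\Delta$ on $X$, finite over $\Spec A$, which meets exactly the exceptional curves not contained in $\Supp V$. As $\Delta$ is affine, the sequence $h^1(\cO_X(n\Delta))$ is non-increasing, and so it is eventually constant. For large $n$ the map $H^0(\cO_X(n\Delta))\to H^0(\cO_\Delta(n\Delta))$ is therefore surjective, and $\cO_X(n\Delta)$ is generated. The Stein factorization of the associated morphism is a map $\pi\colon X\to Y$ which contracts each $V_i$ to a point $y_i$ and is an isomorphism elsewhere.

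By the theorem on formal functions,
\[
\sum_{i=1}^sp_g(\cO_{Y,y_i})=p_g(\Supp V)=p_g(B).
\]
Together with the Leray spectral sequence, this proves (2).

By the minimality of $V$ and duality, $H^0(\omega_{V-C})\subsetneq H^0(\omega_V)$ for every curve $C\le V$. So a general section $\eta$ of $\omega_V$ has nonzero restriction to every such $C$. On the other hand, $\deg\omega_V=-2\chi(V)\le0$. Hence $\eta$ vanishes nowhere, and $\chi(V_i)=0$ for all $i$. Since $B$ is at most elliptic, each $y_i$ is an elliptic singularity.

Over $\Spec\cO_{Y,y_i}$ we have $H^1(\omega_X)=0$ by \cite[Theorem 2.3]{Li2}. So $\eta|_{V_i}$ lifts to a section of $\omega_X(V_i)$. This section vanishes nowhere, because it has no zero on the closed fiber. Thus the canonical module of $\cO_{Y,y_i}$ is free on the punctured spectrum, and being reflexive it is free. Therefore $y_i$ is Gorenstein.

Finally, let $Z_f$ be the fundamental cycle on $E$, and let $Z_i$ be the fundamental cycle on $\Supp V_i$. The part of $Z_f$ supported on $\Supp V_i$ is anti-nef there, so $Z_f\ge\sum_iZ_i$. We have $h^1(\cO_{Z_i})\ge1$ by Artin's criterion \cite{Ar}, and $h^0(\cO_{Z_f})=1$ by \cite{La1}. Hence
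\[
s\le\sum_{i=1}^sh^1(\cO_{Z_i})\le h^1(\cO_{Z_f})=1-\chi(Z_f)\le p_a(A).\qedhere
\]
\end{proof}

Let $\varepsilon(A)$ be the largest geometric genus of a Gorenstein elliptic singular point on a modification of $\Spec\widehat A$. We put $\varepsilon(A)=0$ if there is no such point.

\begin{cor}
Assume that $A$ is not rational, and write $p_a=p_a(A)$.
\begin{enumerate}
\item We have
\[
\max\{p_a,\varepsilon(A)\}\le p_g(A)\le4(p_a-1)+p_a\,\varepsilon(A).
\]
In particular, $p_g$ is bounded on a class of singularities if and only if $p_a$ and $\varepsilon$ are bounded on it.
\item If the minimal resolution has $n$ exceptional curves, then
\[
p_g(A)\le4(p_a-1)+n.
\]
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $A$ is complete.

(1) The inequality $\varepsilon(A)\le p_g(A)$ follows from the Leray spectral sequence. The upper bound follows from Theorem \ref{t:pg}.

(2) Apply Theorem \ref{t:pg} to the minimal resolution. The geometric genus of $y_i$ is at most the length of its elliptic sequence (\cite{Yau}; see \cite[\S3]{OWY3} for arbitrary characteristic). The supports of the members of that sequence decrease strictly. So its length is at most the number of exceptional curves over $y_i$.
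\end{proof}

\begin{exam}
Let $A$ and $Y$ be as in Example \ref{e:main} with $g=2$; for instance, take $x^2+y^5+z^{10N}=0$ in characteristic zero. Then
\[
p_g(A)=4N=4(p_a(A)-1).
\]
We claim that $\varepsilon(A)=0$. Let $y$ be a closed point of any modification $Y'$, and take a resolution which dominates both $Y$ and $Y'$. If the fiber over $y$ contains the curve of genus two, then $p_a(\cO_{Y',y})\ge2$. If not, all its curves are contracted in $Y$. Since $Y$ has rational singularities, $y$ is then rational. So equality holds in Theorem \ref{t:pg} (2) for every $p_a\ge2$.

The singularities $x^2+y^3+z^{6N}=0$ have $p_a=1$ and $p_g=N$. They show that the elliptic term can neither be dropped nor be given a smaller coefficient.
\end{exam}

For general $g$, Example \ref{e:main} has $p_g(A)=\frac{2g}{g-1}(p_a(A)-1)$. This suggests the following question. Theorem \ref{t:pg} answers it for $g=2$, and we do not know the answer for $g\ge3$.

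\begin{quest}
Assume that $A$ is complete and not rational, and let $g\ge2$. Is there a modification $Y$, all of whose singular points have fundamental genus less than $g$, such that
\[
h^1(\cO_Y)\le\frac{2g}{g-1}\,(p_a(A)-1)\,?
\]
\end{quest}

\begin{thebibliography}{OWY4}

\bibitem[ACGH]{ACGH}
E.~Arbarello, M.~Cornalba, P.~A. Griffiths, and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss., vol.~267, Springer, 1985.

\bibitem[Ar]{Ar}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[CFHR]{CFHR}
F.~Catanese, M.~Franciosi, K.~Hulek, and M.~Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. \textbf{154} (1999), 185--220.

\bibitem[De]{De}
M.~Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours, vol.~37, Hermann, 1988, pp.~35--68.

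\bibitem[EKS]{EKS}
D.~Eisenbud, J.~Koh, and M.~Stillman, \emph{Determinantal equations for curves of high degree}, Amer. J. Math. \textbf{110} (1988), 513--539.

\bibitem[Hun]{Hun}
C.~Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987), 293--318.

\bibitem[It1]{It1}
S.~Itoh, \emph{Integral closures of ideals generated by regular sequences}, J. Algebra \textbf{117} (1988), 390--401.

\bibitem[It2]{It2}
S.~Itoh, \emph{Coefficients of normal Hilbert polynomials}, J. Algebra \textbf{150} (1992), 101--117.

\bibitem[Kl]{Kl}
S.~L. Kleiman, \emph{The Picard scheme}, Fundamental algebraic geometry, Math. Surveys Monogr., vol.~123, Amer. Math. Soc., 2005, pp.~235--321.

\bibitem[Ko]{Ko}
K.~Konno, \emph{Certain normal surface singularities of general type}, Methods Appl. Anal. \textbf{24} (2017), 71--97.

\bibitem[La1]{La1}
H.~B. Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972), 597--608.

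\bibitem[La2]{La2}
H.~B. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. \textbf{99} (1977), 1257--1295.

\bibitem[Li1]{Li1}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{36} (1969), 195--279.

\bibitem[Li2]{Li2}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. (2) \textbf{107} (1978), 151--207.

\bibitem[NN1]{NN1}
J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface singularities I. Generalities and examples}, Math. Ann. \textbf{375} (2019), 1427--1487.

\bibitem[NN2]{NN2}
J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface singularities II. Generic analytic structure}, Adv. Math. \textbf{371} (2020), 107268.

\bibitem[NNO]{NNO}
J.~Nagy, A.~N\'emethi, and T.~Okuma, \emph{Normal reduction number of normal surface singularities}, arXiv:2108.12274.

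\bibitem[Ne]{Ne}
A.~N\'emethi, \emph{``Weakly'' elliptic Gorenstein singularities of surfaces}, Invent. Math. \textbf{137} (1999), 145--167.

\bibitem[NS]{NS}
A.~N\'emethi and B.~Sigurdsson, \emph{The geometric genus of hypersurface singularities}, J. Eur. Math. Soc. \textbf{18} (2016), 825--851.

\bibitem[Ok]{Ok}
T.~Okuma, \emph{Cohomology of ideals in elliptic surface singularities}, Illinois J. Math. \textbf{61} (2017), 259--273.

\bibitem[ORWY]{ORWY}
T.~Okuma, M.~E. Rossi, K.-i. Watanabe, and K.~Yoshida, \emph{Normal Hilbert coefficients and elliptic ideals in normal two-dimensional singularities}, Nagoya Math. J. \textbf{248} (2022), 779--800.

\bibitem[OWY1]{OWY1}
T.~Okuma, K.-i. Watanabe, and K.~Yoshida, \emph{Good ideals and $p_g$-ideals in two-dimensional normal singularities}, Manuscripta Math. \textbf{150} (2016), 499--520.

\bibitem[OWY2]{OWY2}
T.~Okuma, K.-i. Watanabe, and K.~Yoshida, \emph{Normal reduction numbers for normal surface singularities with application to elliptic singularities of Brieskorn type}, Acta Math. Vietnam. \textbf{44} (2019), 87--100.

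\bibitem[OWY3]{OWY3}
T.~Okuma, K.-i. Watanabe, and K.~Yoshida, \emph{Gorensteinness for normal tangent cones of elliptic ideals}, arXiv:2302.07991.

\bibitem[OWY4]{OWY4}
T.~Okuma, K.-i. Watanabe, and K.~Yoshida, \emph{A variant of R\"ohr's vanishing theorem with an application to the normal reduction number for normal surface singularities}, arXiv:2512.13042.

\bibitem[To1]{To1}
M.~Tomari, \emph{A $p_g$-formula and elliptic singularities}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 297--354.

\bibitem[To2]{To2}
M.~Tomari, \emph{Maximal-ideal-adic filtration on $R^1\psi_*\cO_{\tilde V}$ for normal two-dimensional singularities}, Complex analytic singularities, Adv. Stud. Pure Math., vol.~8, 1987, pp.~633--647.

\bibitem[VV]{VV}
P.~Valabrega and G.~Valla, \emph{Form rings and regular sequences}, Nagoya Math. J. \textbf{72} (1978), 93--101.

\bibitem[Wa]{Wa}
P.~Wagreich, \emph{Elliptic singularities of surfaces}, Amer. J. Math. \textbf{92} (1970), 419--454.

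\bibitem[Yau]{Yau}
S.~S.-T. Yau, \emph{On maximally elliptic singularities}, Trans. Amer. Math. Soc. \textbf{257} (1980), 269--329.

\end{thebibliography}
\end{document}
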